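# Sharp Evans functions for elliptic operators with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Latushkin and Sukhtayev defined a multidimensional Evans function as a modified determinant $\det_p$ of a ratio of Dirichlet-to-Robin maps. On a Lipschitz domain in $\mathbb R^n$ they need $p>2(n-1)$ and a common real symmetric Lipschitz principal part, and their function can have essential singularities. We prove their theorem for systems with complex bounded measurable coefficients, in the optimal range $p>n-1$, under a condition on the boundary operators that is necessary and sufficient. We also construct an Evans function that is an ordinary Fredholm determinant on the boundary, is meromorphic in $\mathbb C$, and needs no reference operator. We give exact formulas for both functions. The constructions extend to John domains with fractal boundary.

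## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. For functions on $\Omega$, $\|\cdot\|$ is the $L^2$ norm. We assume that, for some $\kappa\in[n-1,n]$,

$$|\{x\in\Omega:\delta(x)<t\}|\le Ct^{\,n-\kappa}\qquad(t>0),\tag{1.1}$$

$$\|u\|\le C\|\delta\nabla u\|\qquad\Big(u\in H^1(\Omega),\ \int_\Omega u=0\Big).\tag{1.2}$$

The improved Poincaré inequality (1.2) holds on bounded Lipschitz domains [BS] and on all bounded John domains [HS]. So **every bounded Lipschitz domain qualifies with $\kappa=n-1$**. The Koch snowflake qualifies with $\kappa=\log4/\log3$.

Let $V=H^1(\Omega;\mathbb C^r)$ and $V_0=H^1_0(\Omega;\mathbb C^r)$. Let $\iota:V\to L^2$ be the inclusion and $\gamma:V\to\mathcal X:=V/V_0$ the quotient map. On a Lipschitz domain, $\mathcal X=H^{1/2}(\partial\Omega)$, its antidual is $\mathcal X^*=H^{-1/2}(\partial\Omega)$, and $\gamma$ is the trace.

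Consider $Lu=-\operatorname{div}(a\nabla u+du)+b\nabla u+qu$, with complex matrix coefficients in $L^\infty(\Omega)$, and its form

$$\Phi(u,v)=\langle a\nabla u,\nabla v\rangle+\langle b\nabla u,v\rangle+\langle du,\nabla v\rangle+\langle qu,v\rangle .$$

For a bounded operator $\Theta:\mathcal X\to\mathcal X^*$, define $A(\lambda):V\to V^*$ by

$$\langle A(\lambda)u,v\rangle=\Phi(u,v)+\langle\Theta\gamma u,\gamma v\rangle-\lambda\langle u,v\rangle .$$

We call $(L,\Theta)$ *admissible* if, for some $\mu\in\mathbb R$ and $c>0$,

$$\operatorname{Re}\langle A(\mu)u,u\rangle\ge c\|u\|_V^2\qquad(u\in V).\tag{1.3}$$

We call the pair *symmetric* if $A(\mu)=A(\mu)^*$. A compact quadratic form on $V$ is bounded by $\varepsilon\|u\|_V^2+C_\varepsilon\|u\|^2$. Hence admissibility survives compact changes of $\Theta$, and it holds whenever $a$ is uniformly elliptic and $\Theta$ is compact. We fix one $\mu$ for all pairs under discussion and write $z=\lambda-\mu$.

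The form defines the Robin realization $L^\Theta$ (form domain $V$) and the Dirichlet realization $L^D$ (form domain $V_0$). Write $R_\bullet(\lambda)=(L^\bullet-\lambda)^{-1}$. The operator $A(\lambda)$ is invertible exactly for $\lambda\in\rho(L^\Theta)$, and then $R_\Theta=\iota A^{-1}\iota^*$. For these $\lambda$ put

$$G(\lambda)=A(\lambda)^{-1}\gamma^*,\qquad N(\lambda)=\gamma G(\lambda).$$

For $\lambda\in\rho(L^D)$, let $P(\lambda)f\in V$ be the weak solution of $Lu=\lambda u$, $\gamma u=f$. Define $M(\lambda):\mathcal X\to\mathcal X^*$ by $\gamma^*M(\lambda)=A(\lambda)P(\lambda)$.

By Green's formula, $N$ and $M$ are the Robin-to-Dirichlet and Dirichlet-to-Robin maps of [CLS]. Where both are defined, $M=N^{-1}$ and $P=GM$. Hats denote the objects of a second admissible pair $(\hat L,\hat\Theta)$. As in [CLS], set

$$E(\lambda)=\hat M(\lambda)N(\lambda),\qquad\lambda\in\rho(L^\Theta)\cap\rho(\hat L^D).$$

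With $m_a$ denoting algebraic multiplicity, put

$$\nu(\lambda_0)=m_a(\lambda_0,L^D)-m_a(\lambda_0,L^\Theta).$$

Finally, $S_p$ is the Schatten class, and $S_{p,\infty}$ is the class of operators with singular values $s_k=O(k^{-1/p})$.

### 1.2. Previous results

The main theorem of Cox, Latushkin and Sukhtayev [CLS, Theorem 1.3] assumes that:

- $\Omega$ is Lipschitz and $r=1$;
- $a=\hat a$ is real, symmetric, uniformly elliptic and Lipschitz, and $d-\hat d$ is Lipschitz;
- $\Theta$ and $\hat\Theta$ map $H^{1/2}(\partial\Omega)$ boundedly into $L^2(\partial\Omega)$.

It states that $E(\lambda)-I\in S_p$ for $p>2(n-1)$. For integer $p$ in this range, $\mathcal E=\det_pE$ is holomorphic, and near each $\lambda_0\in\mathbb C$

$$\mathcal E(\lambda)=(\lambda-\lambda_0)^{\nu(\lambda_0)-\hat\nu(\lambda_0)}e^{\varphi_0(\lambda)}\tag{1.4}$$

with $\varphi_0$ meromorphic near $\lambda_0$. They reach $p>n-1$ when, in addition, $\partial\Omega$ is $C^{1,1}$, all coefficients are Lipschitz, and $\Theta,\hat\Theta$ are bounded on $H^{1/2}(\partial\Omega)$. They show on the disc that this range cannot be enlarged. I know of no later improvement. Their proof uses unique continuation, which can fail for rough coefficients [Fi].

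Gesztesy, Mitrea and Zinchenko [GMZ] had earlier studied a boundary determinant $\det_2$ for Schrödinger operators with $n=2,3$, on a subclass of Lipschitz domains. Algebraic multiplicities are related to Dirichlet-to-Neumann maps, without determinants, in [BGHN, BE].

We will need Birman's estimate

$$R_\Theta(\lambda)^j-R_D(\lambda)^j\in S_{(n-1)/(2j),\infty}.\tag{1.5}$$

It is classical for smooth data; see [Bi, BLL]. For $j=1$, Grubb [Gru] proved it, with asymptotics, for $W^{1,s}$ coefficients, $s>n$, on a class of domains containing the $C^{3/2+\varepsilon}$ domains. Rozenblum [Ro] treats singular perturbations of operators with smooth coefficients. These results do not cover measurable coefficients on Lipschitz domains.

### 1.3. New results

Theorems A, B and C assume only (1.1), (1.2) and admissibility, besides their stated hypotheses. Let $\mathcal W$ be the family of Whitney cubes of $\Omega$.

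**Theorem A (Schatten classes).** Let $\lambda\in\rho(L^\Theta)\cap\rho(\hat L^D)$.

1. Let $0<\alpha\le1$. If $|a-\hat a|\le C\delta^\alpha$ and $\Theta-\hat\Theta\in S_{\kappa/\alpha,\infty}$, then $E(\lambda)-I\in S_{\kappa/\alpha,\infty}$.
2. Let $p>\kappa$ and $\sum_{Q\in\mathcal W}\|a-\hat a\|_{L^\infty(Q)}^p<\infty$. Then $E(\lambda)-I\in S_p$ if and only if $\Theta-\hat\Theta\in S_p$.
3. If the two pairs differ only in $q$, then $E(\lambda)-I\in S_{\kappa/2,\infty}$.

On a Lipschitz domain the inclusion $H^{1/2}(\partial\Omega)\to L^2(\partial\Omega)$ is in $S_{2(n-1),\infty}$ (see §5). So every $\Theta$ that is bounded on $L^2(\partial\Omega)$ or on $H^{1/2}(\partial\Omega)$ belongs to $S_{n-1,\infty}(\mathcal X,\mathcal X^*)$. This includes Neumann and classical Robin conditions. For such $\Theta,\hat\Theta$ and $a=\hat a$ we get

$$s_k(E(\lambda)-I)=O(k^{-1/(n-1)})$$

with no regularity of the coefficients. For the general boundary operators of [CLS], part 2 recovers $p>2(n-1)$. It also shows that $\Theta-\hat\Theta$ is the only possible obstruction to $p>n-1$.

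**Theorem B (a meromorphic Evans function).** Let $m>\kappa/2$ be an integer. Put $F(\lambda)=M(\mu)N(\lambda)$, so that $F(\mu)=I$. Let $T(\lambda)$ be the Taylor polynomial of degree $m-1$ of $\log F$ at $\mu$.

1. $Fe^{-T}-I$ is a holomorphic trace-class-valued function on $\rho(L^\Theta)$.
2. The Fredholm determinant $\mathcal F=\det(Fe^{-T})$ extends meromorphically to $\mathbb C$. Its order at every $\lambda_0$ is $\nu(\lambda_0)$.
3. Off the two spectra, $(\log\mathcal F)^{(m)}=(m-1)!\operatorname{Tr}(R_\Theta^m-R_D^m)$. If $m>n/2$, then

$$\mathcal F(\lambda)=\frac{\det_m\big(I-zR_D(\mu)\big)}{\det_m\big(I-zR_\Theta(\mu)\big)}.\tag{1.6}$$

On a planar Lipschitz domain or the snowflake one can take $m=1$, and then $\mathcal F(\lambda)=\det(M(\mu)N(\lambda))$. For *any* two admissible pairs, even with unrelated principal parts, $\mathcal F/\hat{\mathcal F}$ is meromorphic and has the multiplicities in (1.4). Formula (1.6) is a multidimensional counterpart of the one-dimensional identity [CLS, Theorem 3.1].

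**Theorem C (the determinant of [CLS]).** Let $p>\kappa/2$ be an integer, and suppose $E(\lambda)-I\in S_p$ for one $\lambda$. Then $\mathcal E=\det_pE$ is defined and holomorphic on $\rho(L^\Theta)\cap\rho(\hat L^D)$. There is a function $\varphi$, meromorphic on all of $\mathbb C$, such that

$$\mathcal E=e^{\varphi}\,\frac{\mathcal F}{\hat{\mathcal F}},\qquad \varphi^{(m)}=\operatorname{Tr}\Lambda^{(m)},\qquad \Lambda:=\sum_{k=1}^{p-1}\frac{(-1)^k}{k}(E-I)^k .$$

In particular, (1.4) holds at every $\lambda_0$.

**Theorem D (sharpness).** Let $\Omega$ be any bounded Lipschitz domain and $(L,\Theta)$ any admissible pair.

1. There are smooth changes of $b,d,q$, with $\hat a=a$ and $\hat\Theta=\Theta$, for which $s_k(E(\lambda)-I)\asymp k^{-1/(n-1)}$.
2. Suppose the pair is symmetric, $\hat a=a+\delta^\alpha I$ with $0<\alpha\le1$, and the other data are unchanged. Then $s_k(E(\lambda)-I)\asymp k^{-\alpha/(n-1)}$.
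3. If the pair is symmetric and $1\le m\le(n-1)/2$, then assertion 1 of Theorem B fails.

We also prove (1.5) in this generality (Proposition 5). In §6 we choose $\Theta$ so that the zeros of $\mathcal F$ are exactly the Dirichlet eigenvalues.

The main step is to show that solutions of $(L-\mu)^ju=0$ can be approximated in $L^2$ at a rate governed by $\kappa$ instead of $n$. The iteration of the Caccioppoli and Poincaré inequalities used for this comes from numerical analysis [BH, BL]. The summation over Whitney cubes is modelled on Luecking's criterion for Toeplitz operators [Lu]. Differentiating in $\lambda$ until a trace exists is a device from the smooth theory [BFK, Ca, BLL].

We use the standard properties of singular values and determinants [Si]. In particular, if $\|Sx\|\le t\|x\|$ on a subspace of codimension $k$, then $s_{k+1}(S)\le t$. The weak classes are linear spaces, and they obey the same Hölder rule for products as the $S_p$.

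## 2. Approximation of solutions

Write $L_\mu=L-\mu$. For $j\ge1$, let $Z_j$ be the space of $u\in V$ for which there are $u_0,\dots,u_j\in V$ with

$$u_0=u,\qquad L_\mu u_i=u_{i+1}\ \text{ weakly in }\Omega\quad(0\le i<j),\qquad u_j=0 .$$

No boundary condition is imposed, and $Z_j\subset Z_{j+1}$.

**Lemma 1.** Let $\eta$ be Lipschitz and compactly supported in $\Omega$, with $0\le\eta\le1$ and $|\nabla\eta|\le1/h$. Then

$$\|\eta\nabla u\|\le C_jh^{-1}\|u\|_{L^2(\operatorname{supp}\eta)}\qquad(u\in Z_j).$$

*Proof.* Write $|v|_1=(|v|^2+|\nabla v|^2)^{1/2}$. Suppose $v\in V$ and $L_\mu v=f\in L^2$, and let $\zeta$ be a real Lipschitz function compactly supported in $\Omega$. Put $y=\zeta v\in V_0$ and $e=v\otimes\nabla\zeta$. Then $\zeta\nabla v=\nabla y-e$ and $\nabla(\zeta^2v)=\zeta(\nabla y+e)$. Substituting in the form gives

$$\big|\langle A(\mu)y,y\rangle-\langle f,\zeta^2v\rangle\big|\le C\|e\|\,(\|y\|_V+\|e\|).$$

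By (1.3) and Young's inequality,

$$\big\|\zeta|v|_1\big\|^2\le C\big(\|v\otimes\nabla\zeta\|^2+|\langle f,\zeta^2v\rangle|\big).\tag{2.1}$$

Let $\eta^0$ mean the indicator of $\operatorname{supp}\eta$, and set

$$x_{2i}=h^{2i}\|\eta^{2i}u_i\|,\qquad x_{2i+1}=h^{2i+1}\big\|\eta^{2i+1}|u_i|_1\big\| .$$

We claim that

$$x_l^2\le C(x_{l-1}^2+x_{l-1}x_{l+1})\qquad(1\le l\le2j-1).\tag{2.2}$$

For $l=2i+1$ this follows from (2.1) with $v=u_i$ and $\zeta=\eta^{2i+1}$. For $l=2i$, test $L_\mu u_{i-1}=u_i$ with $\eta^{4i}u_i$:

$$\|\eta^{2i}u_i\|^2\le C\int_\Omega\eta^{2i-1}|u_{i-1}|_1\big(\eta^{2i+1}|u_i|_1+h^{-1}\eta^{2i}|u_i|\big).$$

Thus $x_l^2\le Cx_{l-1}(x_{l+1}+x_l)$, and Young's inequality gives (2.2).

By (2.2), a bound $x_{l+1}\le Cx_l$ implies $x_l\le C'x_{l-1}$. Since $x_{2j}=0$, downward induction gives $x_1\le C_jx_0$. ∎

The Whitney cubes are closed dyadic cubes with disjoint interiors and union $\Omega$. The side length $\ell(Q)$ is comparable to $\delta$ on $Q$. The dilates $Q^*=\frac98Q$ lie in $\Omega$ and have bounded overlap [St, Ch. VI, §1]. By (1.1), at most $C2^{i\kappa}$ of the cubes have side $2^{-i}$. Hence

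$$\#\{Q\in\mathcal W:\ell(Q)>t\}\le Ct^{-\kappa}.\tag{2.3}$$

**Lemma 2.** Fix $j\ge1$ and $\varepsilon>0$. Let $w=\sum_Qw_Q1_Q$, where $w_Q\ge0$ and $w_Q\to0$. For every $t>0$ there is a closed subspace $Y\subset V$ such that

$$\operatorname{codim}Y\le C\sum_{w_Q>t}(w_Q/t)^\varepsilon,\qquad \|w\nabla u\|\le Ct\|\nabla u\|\quad(u\in Z_j\cap Y).$$

The constant $C$ is independent of $w$ and $t$.

*Proof.* Fix an integer $i_0\ge n/\varepsilon$. Given $Q$, take concentric cubes $Q=Q_0\subset Q_1\subset\dots\subset Q_{i_0}=Q^*$ with equal gaps. For an integer $k\ge1$, divide each of $Q_1,\dots,Q_{i_0}$ into $k^n$ congruent subcubes. Require $u$ to have mean zero on every subcube. This imposes at most $ri_0k^n$ continuous linear conditions.

If $u\in Z_j$ satisfies them, Lemma 1 and the Poincaré inequality on the subcubes give

$$\|\nabla u\|_{L^2(Q_{i-1})}\le\frac{C}{\ell(Q)}\|u\|_{L^2(Q_i)}\le\frac Ck\|\nabla u\|_{L^2(Q_i)} .$$

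Therefore $\|\nabla u\|_{L^2(Q)}\le Ck^{-i_0}\|\nabla u\|_{L^2(Q^*)}$.

Define $Y$ by imposing these conditions for every $Q$ with $w_Q>t$, using $k=\lceil(w_Q/t)^{1/i_0}\rceil$. The codimension bound follows from $n/i_0\le\varepsilon$. For $u\in Z_j\cap Y$ we then have

$$w_Q\|\nabla u\|_{L^2(Q)}\le Ct\|\nabla u\|_{L^2(Q^*)}$$

for every $Q$, the case $w_Q\le t$ being trivial. Square this and sum over $Q$, using bounded overlap. ∎

**Corollary 3.** Fix $j\ge1$.

1. Let $S$ be a bounded operator from a Hilbert space into $V$, with range in $Z_j$, and let $0<p<\infty$. If $(w_Q)\in\ell^p$, then $w\nabla S\in S_p$. If $(w_Q)\in\ell^{p,\infty}$, then $w\nabla S\in S_{p,\infty}$.
2. For every $k\ge1$ there is a closed subspace $Y_k\subset V$ of codimension at most $Ck$ such that

$$\|u\|\le Ck^{-1/\kappa}\|u\|_V\qquad(u\in Z_j\cap Y_k).$$

*Proof.* Take $\varepsilon<p$ and put $\Sigma(t)=\sum_{w_Q>t}(w_Q/t)^\varepsilon$. By Lemma 2, at most $C\Sigma(t)$ singular values of $w\nabla S$ exceed $Ct$. The $S_p$ assertion follows from

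$$\int_0^\infty t^{p-1}\Sigma(t)\,dt=\frac1{p-\varepsilon}\sum_Qw_Q^p .$$

If $\#\{w_Q>t\}\le Ct^{-p}$, then

$$\Sigma(t)\le C\sum_{i\ge0}2^{(i+1)\varepsilon}(2^it)^{-p}\le Ct^{-p},$$

which gives the weak assertion.

For part 2, use this last bound with $w_Q=\ell(Q)$, $p=\kappa$ and $t=k^{-1/\kappa}$, as (2.3) permits. Add the $r$ conditions $\int_\Omega u=0$ to those of Lemma 2, and apply (1.2). ∎

## 3. The boundary maps

Put $K=A(\mu)^{-1}\iota^*\iota:V\to V$. Then $A(\lambda)=A(\mu)(I-zK)$ and $\iota K=R_\Theta(\mu)\iota$. Abbreviate $P_0=P(\mu)$ and $G_0=G(\mu)$.

A dagger denotes an object belonging to the adjoint pair, defined by $A^\dagger(\bar\lambda)=A(\lambda)^*$. That pair is admissible with the same $\mu$.

**Lemma 4.** We have

$$\iota K^jG_0\in S_{\kappa/(2j+1),\infty}\quad(j\ge0),\qquad K^jG_0\in S_{\kappa/(2j),\infty}\quad(j\ge1).$$

Also $\iota P_0\in S_{\kappa,\infty}$, $\iota\in S_{n,\infty}$, and $R_D(\mu),R_\Theta(\mu)\in S_{n/2,\infty}$.

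*Proof.* For $g\in\mathcal X^*$ put $v_i=K^iG_0g$. Then $L_\mu v_0=0$ and $L_\mu v_{i+1}=v_i$, so $v_0,\dots,v_j\in Z_{j+1}$. Take $Y_k$ from Corollary 3 for $Z_{j+1}$. The conditions $v_0,\dots,v_j\in Y_k$ define a subspace of $\mathcal X^*$ of codimension at most $Ck$. On it, (1.3) gives, for $i<j$,

$$c\|v_{i+1}\|_V^2\le|\langle v_i,v_{i+1}\rangle|\le Ck^{-2/\kappa}\|v_i\|_V\|v_{i+1}\|_V .$$

Hence $\|v_j\|_V\le Ck^{-2j/\kappa}\|g\|_{\mathcal X^*}$ and $\|v_j\|\le Ck^{-(2j+1)/\kappa}\|g\|_{\mathcal X^*}$. This proves the first two claims. The third follows from $P_0=G_0M(\mu)$.

Next, $\iota=\iota(I-P_0\gamma)+\iota P_0\gamma$. The first term factors through the inclusion $V_0\to L^2$, which is in $S_{n,\infty}$ by zero extension to a cube. Since $\kappa\le n$, we get $\iota\in S_{n,\infty}$. Each resolvent has the form $\iota B\iota^*$ with $B$ bounded. ∎

In particular, $K$ is compact, the spectra are discrete, and the resolvent sets are connected.

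### Proof of Theorem A

We first reduce to $\lambda=\mu$. Since $G(\lambda)=(I-zK)^{-1}G_0$,

$$N(\lambda)-N(\mu)=z\gamma(I-zK)^{-1}KG_0.\tag{3.1}$$

By the definition of $P_0^\dagger$,

$$\langle A(\mu)u,P_0^\dagger f'\rangle=0\qquad(u\in V_0,\ f'\in\mathcal X).\tag{3.2}$$

Because $P(\lambda)f-P_0f\in V_0$, this gives

$$\langle M(\lambda)f,f'\rangle=\langle A(\lambda)P(\lambda)f,P_0^\dagger f'\rangle=\langle M(\mu)f,f'\rangle-z\langle P(\lambda)f,P_0^\dagger f'\rangle .$$

Also $\iota P(\lambda)=(I+zR_D(\lambda))\iota P_0$. So on $\rho(L^D)$,

$$M(\lambda)-M(\mu)=-z(\iota P_0^\dagger)^*(I+zR_D(\lambda))\,\iota P_0.\tag{3.3}$$

Put $D=\hat M(\mu)-M(\mu)$. By Lemma 4, (3.1), and (3.3) for the second pair,

$$E(\lambda)-I=DN(\mu)+B(\lambda),\tag{3.4}$$

where

$$B(\lambda)=(\hat M(\lambda)-\hat M(\mu))N(\lambda)+\hat M(\mu)(N(\lambda)-N(\mu))$$

is locally bounded in $S_{\kappa/2,\infty}$ on $\rho(L^\Theta)\cap\rho(\hat L^D)$. Since $N(\mu)$ is invertible, it suffices to prove the assertions for $D$.

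By (3.2) for the second pair,

$$\langle Df,f'\rangle=\langle(\hat A(\mu)-A(\mu))P_0f,\hat P_0^\dagger f'\rangle .$$

That is,

$$\begin{aligned}D={}&\hat\Theta-\Theta+(\nabla\hat P_0^\dagger)^*(\hat a-a)\nabla P_0\\&+(\iota\hat P_0^\dagger)^*(\hat b-b)\nabla P_0+(\nabla\hat P_0^\dagger)^*(\hat d-d)\,\iota P_0+(\iota\hat P_0^\dagger)^*(\hat q-q)\,\iota P_0 .\end{aligned}$$

By Lemma 4, the $b$ and $d$ terms are in $S_{\kappa,\infty}$, and the $q$ term is in $S_{\kappa/2,\infty}$.

For the $a$ term, apply Corollary 3 with $S=P_0$ and $w_Q=\|a-\hat a\|_{L^\infty(Q)}$. In part 1, $(w_Q)\in\ell^{\kappa/\alpha,\infty}$ by (2.3). In part 2, $(w_Q)\in\ell^p$, so $D-(\hat\Theta-\Theta)\in S_p$. In part 3 only the $q$ term is present. ∎

**Proposition 5.** Put $H(\lambda)=\gamma A(\lambda)^{-1}\iota^*$. The following inclusions hold with locally uniform bounds. On $\rho(L^\Theta)$,

$$(\iota G)^{(j)},\,H^{(j)}\in S_{\kappa/(2j+1),\infty}\quad(j\ge0),\qquad N^{(j)}\in S_{\kappa/(2j),\infty}\quad(j\ge1).$$

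On $\rho(L^\Theta)\cap\rho(L^D)$, for $j\ge1$,

$$M^{(j)}\in S_{\kappa/(2j),\infty},\qquad R_\Theta^j-R_D^j\in S_{\kappa/(2j),\infty}.$$

Moreover, on the latter set,

$$N'=H\,\iota G,\qquad R_\Theta-R_D=\iota G\,MH.\tag{3.5}$$

*Proof.* We have

$$G^{(j)}=j!\,(I-zK)^{-j-1}K^jG_0,\qquad \iota G^{(j)}=j!\,(I-zR_\Theta(\mu))^{-j-1}\iota K^jG_0 .$$

So Lemma 4 gives the claims for $N$ and $\iota G$. The claim for $H$ follows from $H(\lambda)^*=\iota G^\dagger(\bar\lambda)$.

For any invertible holomorphic $X$ and $j\geq1$, the derivative $(X^{-1})^{(j)}$ is a finite linear combination of products

$$X^{-1}X^{(j_1)}X^{-1}\cdots X^{(j_l)}X^{-1},\qquad j_i\ge1,\quad j_1+\dots+j_l=j.\tag{3.6}$$

This gives the claim for $M=N^{-1}$.

The first identity in (3.5) follows from $A'=-\iota^*\iota$. The second is Krein's formula. To check it, let $u=A(\lambda)^{-1}\iota^*f$. Then $u-P(\lambda)\gamma u$ lies in $V_0$ and solves $(L-\lambda)v=f$, so it equals $R_D(\lambda)f$. Now use $P=GM$.

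Finally, differentiate Krein's formula $j-1$ times, using $R_\bullet^{(j-1)}=(j-1)!\,R_\bullet^j$. Each Leibniz term lies in $S_{\kappa/(2j),\infty}$. ∎

## 4. Determinants

Fix an integer $m>\kappa/2$. Let $\mathfrak I_0$ be the bounded operators, and let $\mathfrak I_l=S_{\max(1,2m/l)}$ for $l\ge1$. These Banach ideals decrease with $l$ and satisfy

$$\mathfrak I_l\mathfrak I_{l'}\subset\mathfrak I_{l+l'},\qquad \mathfrak I_{2m}=S_1,\qquad S_{\kappa/l,\infty}\subset\mathfrak I_l .$$

By the Cauchy estimates, a holomorphic operator function that is locally bounded in one of these ideals is holomorphic in its norm.

On a given open set, let $\mathcal A_k$ be the class of holomorphic operator functions $X$ such that $X^{(j)}$ is locally bounded in $\mathfrak I_{k+2j}$ for every $j\ge0$. The operators may act between different Hilbert spaces. Proposition 5 shows that $N,M\in\mathcal A_0$ and $\iota G,H\in\mathcal A_1$, on the sets stated there.

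Leibniz's rule gives $\mathcal A_k\mathcal A_l\subset\mathcal A_{k+l}$, and $X\in\mathcal A_0$ implies $X'\in\mathcal A_2$. By (3.6), $\mathcal A_0$ is closed under inversion.

Apply (3.6) to $\zeta-X$ in the Riesz integral $\frac1{2\pi i}\oint f(\zeta)(\zeta-X)^{-1}d\zeta$, with a contour locally independent of $\lambda$. For $X\in\mathcal A_0$ acting in one space, this shows that $e^{sX}\in\mathcal A_0$. It also shows that the $\lambda$-derivatives of $e^{sX}$ are continuous in $s$ in the respective ideal norms, and that $\log X\in\mathcal A_0$ where $\|X-I\|<1$.

For $Y\in\mathcal A_2$ acting in one space, and for invertible $X\in\mathcal A_0$, define

$$\operatorname{tr}_mY=\operatorname{Tr}Y^{(m-1)},\qquad\tau(X)=\operatorname{tr}_m(X^{-1}X').$$

**Lemma 6.**

1. If $X\in\mathcal A_k$ and $Y\in\mathcal A_{2-k}$, with $0\le k\le 2$, then $\operatorname{tr}_m(XY)=\operatorname{tr}_m(YX)$.
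2. For invertible $X,Y\in\mathcal A_0$, $\tau(XY)=\tau(X)+\tau(Y)$.
3. For $X\in\mathcal A_0$, $\tau(e^X)=\operatorname{Tr}X^{(m)}$.
4. If $X\in\mathcal A_0$ is invertible and $X-I$ is $S_1$-holomorphic, then $\tau(X)=(\log\det X)^{(m)}$.

*Proof.* For part 1, expand by Leibniz's rule. The factors $X^{(i)}$ and $Y^{(m-1-i)}$ lie in ideals $\mathfrak I_l$ and $\mathfrak I_{2m-l}$. Their products in both orders are therefore trace class, with equal traces.

Part 2 follows from part 1 and the identity $(XY)^{-1}(XY)'=Y^{-1}(X^{-1}X')Y+Y^{-1}Y'$.

For part 3, use Duhamel's formula

$$e^{-X}(e^X)'=\int_0^1e^{-sX}X'e^{sX}\,ds .$$

The $(m-1)$st derivative of the integrand is continuous in $s$ in trace norm. By part 1, its trace is $\operatorname{tr}_mX'=\operatorname{Tr}X^{(m)}$.

Part 4 follows by differentiating $(\log\det X)'=\operatorname{Tr}(X^{-1}X')$. ∎

We also use the following observation.

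**(L)** Suppose $Y$ is meromorphic in operator norm at $\lambda_0$ and $S_1$-holomorphic in a punctured neighbourhood. Then its Laurent coefficients are trace class, and $\operatorname{Tr}Y$ can be computed term by term.

This holds because the coefficients are given by the same contour integrals in both norms.

### Proof of Theorem B

*Part 1.* Near $\mu$ write $\log F=\sum_{i\ge1}T_iz^i$. Since $\log F\in\mathcal A_0$ there, $T_i\in\mathfrak I_{2i}$. Hence $T=\sum_{i<m}T_iz^i$ belongs to $\mathcal A_0$ on $\mathbb C$, and $X=Fe^{-T}$ belongs to $\mathcal A_0$ on $\rho(L^\Theta)$. In particular, $X^{(m)}$ is $S_1$-holomorphic.

Also $F=e^T+O(z^m)$, so $X=I+O(z^m)$ in operator norm. Taylor's formula along a path in $\rho(L^\Theta)$ gives

$$X(\lambda)-I=\frac1{(m-1)!}\int_\mu^\lambda(\lambda-\zeta)^{m-1}X^{(m)}(\zeta)\,d\zeta .$$

This proves part 1. It also shows that $\mathcal F=1+O(z^m)$.

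*Part 3.* On $\rho(L^\Theta)\cap\rho(L^D)$ the function $X$ is invertible, so $\mathcal F\neq0$. Since $M(\mu)$ is constant and $T^{(m)}=0$, Lemma 6 and (3.5) give

$$(\log\mathcal F)^{(m)}=\tau(N)=\operatorname{tr}_m(MH\,\iota G)=\operatorname{tr}_m(\iota G\,MH)=\operatorname{tr}_m(R_\Theta-R_D).\tag{4.1}$$

This is the asserted trace formula.

Now let $m>n/2$. By Lemma 4, $\Delta_\bullet(\lambda)=\det_m(I-zR_\bullet(\mu))$ is defined. It is the canonical product of genus $m-1$ in $z$ over the eigenvalues $\lambda_j$ of $L^\bullet$, repeated with algebraic multiplicity. So $\Delta_\bullet=1+O(z^m)$, and by Lidskii's theorem

$$(\log\Delta_\bullet)^{(m)}=-(m-1)!\sum_j(\lambda_j-\lambda)^{-m}=-(m-1)!\operatorname{Tr}R_\bullet^m .$$

Thus $\log\mathcal F$ and $\log(\Delta_D/\Delta_\Theta)$ have the same $m$th derivative, and both are $O(z^m)$. They agree near $\mu$, and (1.6) follows by analytic continuation.

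*Part 2.* Fix $\lambda_0$. By [Ka, III.6.5], the principal part of $R_\bullet$ at $\lambda_0$ is the finite sum

$$-\frac{\Pi_\bullet}{\lambda-\lambda_0}-\sum_{k\ge1}\frac{\mathcal N_\bullet^k}{(\lambda-\lambda_0)^{k+1}} .$$

Here $\Pi_\bullet$ is a projection of rank $m_a(\lambda_0,L^\bullet)$, and $\mathcal N_\bullet$ is nilpotent of finite rank. The powers of $\mathcal N_\bullet$ have trace zero. By (4.1) and (L), the $(m-1)$st derivative of

$$\frac{\mathcal F'(\lambda)}{\mathcal F(\lambda)}-\frac{\nu(\lambda_0)}{\lambda-\lambda_0}$$

has a removable singularity at $\lambda_0$. The Laurent series shows that the function itself then has a removable singularity. Integrating, we find that $\mathcal F$ equals $(\lambda-\lambda_0)^{\nu(\lambda_0)}$ times a function holomorphic and nonzero at $\lambda_0$. ∎

### Proof of Theorem C

By (3.4) and $p>\kappa/2$, the function $E-I$ is locally bounded in $S_p$ on $\rho(L^\Theta)\cap\rho(\hat L^D)$. We have $Ee^\Lambda-I=(E-I)^pf(E-I)$ with $f$ entire. So $Ee^\Lambda-I$ is $S_1$-holomorphic, and $\mathcal E=\det_pE=\det(Ee^\Lambda)$ is holomorphic.

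Let $U$ be the complement of the four spectra. On $U$, the function $E=\hat N^{-1}N$ is invertible and $E,\Lambda\in\mathcal A_0$. Lemma 6 and (4.1) give

$$(\log\mathcal E)^{(m)}=(\log\mathcal F)^{(m)}-(\log\hat{\mathcal F})^{(m)}+\operatorname{Tr}\Lambda^{(m)}.\tag{4.2}$$

By (3.1) and (3.3), $E$ is meromorphic on $\mathbb C$ in operator norm, and hence so is $\Lambda$. At any $\lambda_0$, the Laurent series of $\Lambda^{(m)}$ has no terms of degree $-1,\dots,-m$, because it is an $m$th derivative. By (L), $\operatorname{Tr}\Lambda^{(m)}$ is meromorphic on $\mathbb C$ and has the same property. It can therefore be integrated $m$ times without meeting a nonzero residue. This produces a meromorphic function $\varphi$ on $\mathbb C$ with $\varphi^{(m)}=\operatorname{Tr}\Lambda^{(m)}$.

Choose the constants of integration so that $\varphi$ and a branch of $\log(\mathcal E\hat{\mathcal F}/\mathcal F)$ have the same Taylor polynomial of degree $m-1$ at $\mu$. By (4.2) they agree near $\mu$. So $\mathcal E=e^\varphi\mathcal F/\hat{\mathcal F}$ on the connected set $U$. Part 2 of Theorem B now gives (1.4). ∎

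**Remark.** The proof shows that the principal part of $\varphi$ at each point is the trace of the principal part of $\Lambda$. Essential singularities of $\mathcal E$ do occur. On a Lipschitz domain take $L=\hat L=-\Delta$, $\Theta=0$, and $\hat\Theta=J$, the inclusion $H^{1/2}\to H^{-1/2}$. Then $E-I=JN$ has a simple pole at $0$, whose residue has rank one and trace $-|\partial\Omega|/|\Omega|$. For every integer $p>n-1$, $\varphi$ therefore has a pole of order $p-1\ge1$ at $0$. Theorem B removes this defect.

## 5. Sharpness: proof of Theorem D

Let $\Omega$ be Lipschitz, with outer normal $\mathbf n$. There is a smooth real vector field $\xi$ on $\overline\Omega$ with $\xi\cdot\mathbf n\ge c>0$ almost everywhere on $\partial\Omega$ [Gri, Lemma 1.5.1.9]. Put

$$\Psi(u,v)=\int_\Omega\operatorname{div}\big(\xi\,(u\cdot\bar v)\big)=\int_{\partial\Omega}(\xi\cdot\mathbf n)\,u\cdot\bar v .$$

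Taking $u=v=P_0f$ gives

$$\|f\|_{L^2(\partial\Omega)}^2\le C\|P_0f\|\,\|f\|_{\mathcal X}.\tag{5.1}$$

With Lemma 4, this also shows that the inclusion $\mathcal X\to L^2(\partial\Omega)$ is in $S_{2(n-1),\infty}$, as used in §1.3.

Let $h=k^{-1/(n-1)}$. In one boundary chart choose $k$ disjoint balls of radius $ch$ centred on $\partial\Omega$, and a rescaled standard bump function in each. Each bump has squared $V$ norm at most $Ch^{n-2}$ and squared $L^2(\partial\Omega)$ norm at least $ch^{n-1}$. Their traces span a $k$-dimensional space $\mathcal X_k$. By disjointness of the supports, and then (5.1),

$$\|f\|^2_{L^2(\partial\Omega)}\ge ch\|f\|_{\mathcal X}^2,\qquad\|P_0f\|\ge ch\|f\|_{\mathcal X}\qquad(f\in\mathcal X_k).\tag{5.2}$$

The upper bounds in parts 1 and 2 follow from Theorem A. For the lower bounds, (3.4) and Ky Fan's inequality give

$$s_k(E(\lambda)-I)\ge c\,s_{2k}(D)-Ch^2 .$$

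So it suffices to bound the singular values of $D$ from below.

*Part 1.* Take $\hat\Phi=\Phi+\Psi$. This changes $b,d,q$ by smooth functions and preserves (1.3). Since $\Psi$ depends only on traces, $\hat P_0=P_0$ and

$$\langle Df,f\rangle=\int_{\partial\Omega}(\xi\cdot\mathbf n)|f|^2 .$$

By (5.2), $s_k(D)\ge ch$.

*Part 2.* Put $\beta=\alpha/2$ and $u=\hat P_0f$. By symmetry, $P_0f$ minimizes $\langle A(\mu)v,v\rangle$ among all $v$ with $\gamma v=f$. Hence

$$\langle Df,f\rangle\ge\langle(\hat A(\mu)-A(\mu))u,u\rangle=\|\delta^\beta\nabla u\|^2 .$$

By Corollary 3, $\delta^2\nabla\hat P_0\in S_{(n-1)/2,\infty}$. So $\|\delta^2\nabla u\|\le Ch^2\|f\|_{\mathcal X}$ on a subspace of codimension at most $k$. Intersect this subspace with $\mathcal X_{2k+r}$ and impose $\int_\Omega u=0$. The result has dimension at least $k$.

Let $f$ be a unit vector in it, and put $\theta=1/(2-\beta)$. Then (5.2) for the second pair, (1.2) and Hölder's inequality give

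$$ch\le\|\delta\nabla u\|\le\|\delta^\beta\nabla u\|^\theta\,\|\delta^2\nabla u\|^{1-\theta}\le C\|\delta^\beta\nabla u\|^\theta h^{2(1-\theta)} .$$

Since $1-2(1-\theta)=\beta\theta$, we get $\|\delta^\beta\nabla u\|\ge ch^\beta$. Thus $s_k(D)\ge ch^\alpha$.

*Part 3.* The coefficient of $z^m$ in $Fe^{-T}$ is $T_m$, the coefficient of $z^m$ in $\log F$. It suffices to show that $T_m\notin S_1$.

Give $V$ the inner product $(u,v)_A=\langle A(\mu)u,v\rangle$. Then $K$ is self-adjoint and nonnegative, with $(Ku,u)_A=\|u\|^2$. Give $\mathcal X^*$ the equivalent inner product $(g,g')=(G_0g,G_0g')_A$. We have $G_0F(\lambda)=P_0\gamma(I-zK)^{-1}G_0$, and the range of $G_0$ is orthogonal to $V_0$. Therefore

$$(F(\lambda)g,g)=\big((I-zK)^{-1}G_0g,G_0g\big)_A .\tag{5.3}$$

Let $t_0=1/\|K\|_A$. By (5.3), the numerical range of $F$ lies in the convex hull of $\{(1-zt)^{-1}:0\le t\le 1/t_0\}$. For $z\notin[t_0,\infty)$ this compact set avoids $(-\infty,0]$. So $\log F$ is holomorphic for these $z$, and it is self-adjoint for real $z<t_0$.

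For $\operatorname{Im}z>0$, $F$ is invertible and $\operatorname{Im}F\ge0$. Every bounded operator with these two properties satisfies $0\le\operatorname{Im}\log F\le\pi$ [GMN, §2]. For a unit vector $g$, the scalar Herglotz representation now gives

$$(\log F(\lambda)\,g,g)=\int_{t_0}^\infty\Big(\frac1{t-z}-\frac1t\Big)\sigma(t)\,dt,\qquad0\le\sigma\le1 .$$

Put $c_i=(T_ig,g)=\int\sigma(t)t^{-i-1}dt$. By (5.3), $c_1=\|G_0g\|^2>0$. Splitting the integral for $c_1$ at $t=R$ gives $c_1\le R^{m-1}c_m+1/R$. The choice $R=2/c_1$ yields

$$c_m\ge(c_1/2)^m .$$

For unit $g$ in the $k$-dimensional space $M(\mu)\mathcal X_k$, (5.2) gives $c_1\ge ch^2$. Hence $s_k(T_m)\ge ck^{-2m/(n-1)}$. This is not summable when $2m\le n-1$. ∎

## 6. An Evans function whose zeros are exactly the Dirichlet spectrum

We return to the general setting of §1.1. No unique continuation has been used so far. It is needed only to separate the Dirichlet spectrum from the Robin spectrum. The next proof makes global a finite-rank construction from [CLS, §4.3].

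**Corollary 7.** Let $(L,\Theta)$ be admissible. Suppose that neither $L$ nor $L^\dagger$ has a Dirichlet eigenfunction with zero conormal derivative, that is,

$$V_0\cap\ker A(\lambda)=V_0\cap\ker A(\lambda)^*=\{0\}\qquad(\lambda\in\mathbb C).$$

Then there is a dense $G_\delta$ set of compact operators $W:\mathcal X\to\mathcal X^*$ with the following property. The zeros of the function $\mathcal F$ for $(L,\Theta+W)$ are exactly the eigenvalues of $L^D$, and their orders are the algebraic multiplicities.

*Proof.* Fix $\lambda\in\sigma(L^D)$. The set of compact $W$ for which $B=A(\lambda)+\gamma^*W\gamma$ is invertible is open. We show that it is dense.

For any compact $W$, the operator $B$ is Fredholm of index zero. By hypothesis, $\gamma$ is injective on $\ker B$ and on $\ker B^*$. So there is a finite-rank $W'$ for which $\langle W'\gamma u,\gamma v\rangle$ is nondegenerate on $\ker B\times\ker B^*$.

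Suppose $(B+t\gamma^*W'\gamma)u=0$ with $t\ne0$. Write $u=u_0+u_1$, where $u_0\in\ker B$ and $u_1\perp\ker B$. Then

$$\|u_1\|_V\le C\|Bu\|_{V^*}\le C|t|\,\|u\|_V .$$

Pairing the equation with $\ker B^*$ gives $\|u_0\|_V\le C\|u_1\|_V$. Hence $u=0$ when $t$ is small, and $B+t\gamma^*W'\gamma$ is invertible. This proves density.

Since $\sigma(L^D)$ is countable, Baire's theorem gives a dense $G_\delta$ set of $W$ for which $\sigma(L^D)\cap\sigma(L^{\Theta+W})=\emptyset$. Now apply part 2 of Theorem B. ∎

The hypothesis is necessary. If it fails at $\lambda_0$, then $\lambda_0$ is an eigenvalue of $L^D$ and of every $L^\Theta$. So $\nu(\lambda_0)<m_a(\lambda_0,L^D)$ for every admissible choice of $\Theta$.
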